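\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\power}{\mathcal P}
\newcommand{\mop}{\mathop{\Box}\nolimits}
\newcommand{\atom}{\mathrm{at}}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Uf}{Uf}
\DeclareMathOperator{\ue}{ue}

\title{Definability and Canonicity for Monotonic Modal Logics:\\
A Short Proof via Atom Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Yamamoto's versions of the Goldblatt-Thomason
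  Theorem and of Fine's Canonicity Theorem, in which monotonic neighborhood
  frames replace Kripke frames and coalgebraic predicate logic replaces
  first-order logic. We saturate the complex algebra of a frame and pass to
  the frame of its atoms. That frame maps onto the ultrafilter extension with
  no further adjustment. The argument treats all five relativizations of the
  theorems at once. It quotes only the ultrafilter theorem, compactness, the
  existence of saturated extensions, and Birkhoff's theorem.
\end{abstract}

\section{Introduction}

Monotonic modal logics assume of the operator $\Box$ only that it respects
provable implication, and they are interpreted in neighborhood frames whose
families of neighborhoods are closed upward. A correspondence language for
these frames is \emph{coalgebraic predicate logic} (CPL), due to
Chang~\cite{Chang} and, for general coalgebras, to Litak et al.~\cite{LPSS}.

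Yamamoto~\cite{Y} showed that CPL supports the two classical theorems that
connect modal and first-order definability, those of Goldblatt and
Thomason~\cite{GT} and of Fine~\cite{Fine}. The first of these results
characterizes the modally definable classes among those closed under
CPL-elementary equivalence. The second says that the complex algebras of a
CPL-elementary class generate a canonical variety. Both hold relative to each
of the classes in Table~\ref{tab:classes}, the last of which amounts to the
class of Kripke frames. In this article we give a simpler proof of both results
in their full generality (Theorems~\ref{thm:gt} and~\ref{thm:fine}).

\begin{table}[htbp]
  \centering\small
  \begin{tabular}{ll}\toprule
    Class & Condition on each upward closed family $N(w)$\\ \midrule
    monotonic & none\\
    quasi-filter & any two members contain a common member\\
    filter & nonempty, and any two members contain a common member\\
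    augmented quasi-filter & empty, or has a least member\\
    augmented filter & has a least member\\ \bottomrule
  \end{tabular}
  \caption{The five classes of frames, described in terms of inclusion}
  \label{tab:classes}
\end{table}

The only earlier proof that we know is that of~\cite{Y}. It saturates a frame,
discards the undefinable neighborhoods, and adds new neighborhoods given by
certain partial types. It must then show that these changes preserve the
CPL-theory and the quasi-filter property. The two theorems are deduced with the
help of quasi-ultraproducts, a definability theorem of
Hansen~\cite[Theorem~7.23]{Hansen}, and two theorems of Gehrke and
Harding~\cite{GH} on canonical extensions.

We use none of these steps. The atoms of an atomic algebra form a frame, whose
CPL-properties are first-order properties of the algebra, more or less by
definition (Proposition~\ref{prop:transfer}). If the algebra is saturated, a
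homomorphism into it induces a bounded morphism out of this frame
(Lemma~\ref{lem:main}). The reason that no neighborhoods need to be added is
that saturation already supplies one inside each intersection that the
morphism requires. An application of compactness then gives a single structural
lemma (Lemma~\ref{lem:structure}), from which each theorem follows in a few
lines.

The ingredients have precedents. The closest is the theorem of Gehrke, Harding,
and Venema~\cite{GHV} that the canonical extension of a monotone lattice
expansion embeds in the MacNeille completion of any sufficiently saturated
elementary extension. The idea of saturating the algebra is theirs, and
Lemma~\ref{lem:main} is a dual form of the atomic Boolean case of their
theorem, proved directly and for arbitrary homomorphisms.
Goldblatt~\cite{G18} combined their theorem with results on canonical
extensions of products to obtain Fine's theorem for polarities. Whether it can
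serve for CPL was left open in~\cite[\S~6]{Y}; see Remark~\ref{rem:ghv}. The
two types realized in Lemma~\ref{lem:main} have counterparts in Pauly's modal
saturation for monotonic models (see~\cite{Hansen}) and in the topological
Goldblatt-Thomason theorem of ten Cate, Gabelaia, and Sustretov~\cite{CGS}.
Proposition~\ref{prop:transfer} adapts the invariance under change of base
familiar from topological model theory~\cite{FZ}. Finally,
Lemma~\ref{lem:structure} follows Fine's plan of covering the canonical frame
one point at a time, in the structural form given to it by Goldblatt
(see~\cite{G95,G16}).

In \S~\ref{sec:prelim} we fix the definitions and verify the standard duality
facts that we need. In \S~\ref{sec:atoms} we introduce atom frames. The two
lemmas are proved in \S~\ref{sec:lemmas} and the two theorems in
\S~\ref{sec:applications}. In \S~\ref{sec:questions}, on which nothing else
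depends, we return to the questions raised in~\cite{Y}. The reader needs no
acquaintance with that article.

\section{Preliminaries}\label{sec:prelim}

\subsection{Languages and structures}

\begin{definition}
  A \emph{monotonic neighborhood frame}, or simply a \emph{frame}, is a
  nonempty set $F$ with a map $N^F\colon F\to\power(\power(F))$ such that every
  $N^F(w)$ is closed under supersets. A map $f\colon F\to G$ of frames is a
  \emph{bounded morphism} if
  \[
    f^{-1}(U)\in N^F(w)\iff U\in N^G(f(w))
  \]
  for all $w\in F$ and $U\subseteq G$. The implication from left to right is
  the ``forth'' condition, and its converse is the ``back'' condition. We call
  $G$ a \emph{bounded morphic image} of $F$ when $f$ is onto, and $F$ a
  \emph{generated subframe} of $G$ when $f$ is an inclusion. In the
  \emph{disjoint union} of frames $F_i$, a set $U$ is a neighborhood of
  $w\in F_i$ when $U\cap F_i\in N^{F_i}(w)$.
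\end{definition}

\begin{definition}
  The formulas of \emph{CPL} are built from equalities between variables by
  means of $\neg$, $\wedge$, $\exists$, and the construct $x\mop_y\phi$, which
  binds $y$ in $\phi$. Satisfaction is defined as in first-order logic, with
  the extra clause
  \[
    F\models w\mop_y\phi(y)\iff\{v\in F\mid F\models\phi(v)\}\in N^F(w),
  \]
  where $\phi$ may have parameters. We write $F\equiv G$ if $F$ and $G$ satisfy
  the same CPL-sentences.
\end{definition}

Throughout, $\K_0$ denotes any one of the classes in Table~\ref{tab:classes}.

\begin{definition}
  A class $\K\subseteq\K_0$ is \emph{CPL-elementary relative to $\K_0$} if
  $\K=\{F\in\K_0\mid F\models T\}$ for some set $T$ of CPL-sentences. It is
  \emph{closed under CPL-elementary equivalence relative to $\K_0$} if for
  every $F\in\K$ it includes the class
  \[
    \K_F=\{G\in\K_0\mid G\equiv F\}.
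  \]
\end{definition}

The class $\K_F$ is itself CPL-elementary relative to $\K_0$. In~\cite{Y} the
inclusion $\K\subseteq\K_0$ is tacit in the second notion; the proof there
relies on it as well.

\subsection{Algebraic concepts}

\begin{definition}
  A \emph{BAM} is a Boolean algebra with an order-preserving unary operation
  $\Box$. The \emph{complex algebra} $F^+$ of a frame $F$ is $\power(F)$ with
  $\Box U=\{w\mid U\in N^F(w)\}$. For a class $\K$ of frames, let
  $\K^+=\{F^+\mid F\in\K\}$.
\end{definition}

Modal formulas are the terms of the language of BAMs, and $F$ \emph{validates}
$\phi$ if the identity $\phi=1$ holds in $F^+$. Every identity is equivalent to
one of this form. A class is \emph{modally definable} if it consists of all the
frames that validate some set of modal formulas. The \emph{variety generated
by} a class of BAMs consists of the BAMs that satisfy all its identities. By
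Birkhoff's theorem~\cite[\S~II.11]{BS}, these are the homomorphic images of
subalgebras of products of members of the class.

Filters are allowed to be improper. For an element $a$ and a filter $\Phi$ of a
BAM, let $[a]$ be the set of ultrafilters containing $a$, and $[\Phi]$ the set
of ultrafilters extending $\Phi$. The ultrafilter theorem gives
\begin{equation}\label{eq:stone}
  [\Phi]\subseteq[a]\iff a\in\Phi.
\end{equation}

\begin{definition}[see \cite{Hansen}]
  Let $A$ be a nontrivial BAM. Its \emph{ultrafilter frame} $\Uf A$ is the set
  of its ultrafilters, with $U\in N^\sigma(u)$ if and only if there is a filter
  $\Phi$ of $A$ such that
  \[
    [\Phi]\subseteq U\qquad\text{and}\qquad
    \Box a\in u\ \text{ for all }a\in\Phi.
  \]
  We say that such a $\Phi$ \emph{witnesses} $U\in N^\sigma(u)$. The
  \emph{canonical extension} of $A$ is $A^\sigma=(\Uf A)^+$; the one-element
  BAM is its own canonical extension. The \emph{ultrafilter extension} of a
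  frame $F$ is $\ue F=\Uf(F^+)$. A class $\K$ \emph{reflects} ultrafilter
  extensions if $\ue F\in\K$ implies $F\in\K$.
\end{definition}

The sets $[\Phi]$ are the closed sets of the Stone space, so
by~\eqref{eq:stone} this is the definition used in~\cite{Y}. The following
facts are standard; we prove them to keep the article self-contained.

\begin{proposition}\label{prop:duality}\hfill
  \begin{enumerate}[(i)]
  \item If the complex algebras of some frames lie in a variety, then so do
    those of their disjoint unions, bounded morphic images, and generated
    subframes.
  \item The map $a\mapsto[a]$ embeds $A$ in $A^\sigma$.
  \item If $q\colon C\to A$ is a surjective homomorphism of nontrivial BAMs,
    then $\Uf A$ is isomorphic to a generated subframe of $\Uf C$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) We have $(\bigsqcup_iF_i)^+\cong\prod_iF_i^+$. For a bounded morphism
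  $f\colon F\to G$, the map $f^{-1}\colon G^+\to F^+$ is a homomorphism, which
  is injective if $f$ is surjective and surjective if $f$ is injective.

  (ii) This is the Stone embedding, so we need only check that
  $[a]\in N^\sigma(u)$ if and only if $\Box a\in u$. A witness for the former
  contains $a$ by~\eqref{eq:stone}. Conversely, if $\Box a\in u$, the principal
  filter of $a$ is a witness.

  (iii) The map $g(u)=q^{-1}(u)$ is a bijection from $\Uf A$ onto
  $[q^{-1}(1)]$. For filters $\Phi$ of $C$ and $\Psi$ of $A$, the sets
  $q(\Phi)$ and $q^{-1}(\Psi)$ are filters, and
  \[
    [q(\Phi)]=g^{-1}([\Phi]),\qquad [q^{-1}(\Psi)]=g([\Psi]).
  \]
  Since $q$ commutes with $\Box$, if $\Phi$ witnesses $U\in N^\sigma(g(u))$,
  then $q(\Phi)$ witnesses $g^{-1}(U)\in N^\sigma(u)$; and if $\Psi$ witnesses
  the latter, then $q^{-1}(\Psi)$ witnesses the former. So $g$ is an injective
  bounded morphism.
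\end{proof}

\section{Model theory of atom frames}\label{sec:atoms}

We regard BAMs as ordinary one-sorted first-order structures. For an infinite
cardinal $\kappa$, a structure is \emph{$\kappa$-saturated} if it realizes
every set of formulas in one variable, over fewer than $\kappa$ parameters,
that is finitely satisfiable in it. Besides compactness, we use the textbook
fact that every structure has a $\kappa$-saturated elementary
extension~\cite[\S~5.1]{CK}.

A BAM is \emph{atomic} if it is nontrivial and every nonzero element lies above
an atom. Let $\atom(x)$ be the first-order formula saying that $x$ is an atom,
and let $\hat b$ be the set of atoms below an element $b$. In an atomic BAM we
have $b\le c$ if and only if $\hat b\subseteq\hat c$.

\begin{definition}
  The \emph{atom frame} $\At B$ of an atomic BAM $B$ is the set of its atoms,
  with
  \begin{equation}\label{eq:at}
    U\in N(x)\iff
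    \text{there is $b\in B$ with $x\le\Box b$ and $\hat b\subseteq U$}.
  \end{equation}
\end{definition}

For every frame $F$, the map $w\mapsto\{w\}$ is an isomorphism
$F\cong\At(F^+)$.

\begin{proposition}\label{prop:transfer}
  Let $\K$ be CPL-elementary relative to $\K_0$. Then the atomic BAMs $B$ with
  $\At B\in\K$ are the models of a first-order theory $T_\K$. In particular,
  $F^+\models T_\K$ for every $F\in\K$.
\end{proposition}

\begin{proof}
  Let $\K=\{F\in\K_0\mid F\models T\}$. Translate each CPL-formula $\phi$ into
  a first-order formula $\phi^\sharp$ by keeping equalities and connectives and
  putting
  \begin{align*}
    (\exists x\,\phi)^\sharp&=\exists x\,(\atom(x)\wedge\phi^\sharp),\\
    (x\mop_y\phi)^\sharp&=\exists z\,\bigl(x\le\Box z\wedge
      \forall y\,(\atom(y)\wedge y\le z\to\phi^\sharp)\bigr),
  \end{align*}
  with $z$ fresh. By induction, for atomic $B$ and atoms $\bar x$ of $B$,
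  \begin{equation}\label{eq:translation}
    \At B\models\phi(\bar x)\iff B\models\phi^\sharp(\bar x);
  \end{equation}
  the step for $\Box$ is the definition~\eqref{eq:at}.

  Next, $N(x)$ is the upward closure in $\power(\At B)$ of an isomorphic copy
  of the poset $P_x=\{b\in B\mid x\le\Box b\}$. Table~\ref{tab:classes}
  involves three properties of posets: being nonempty, having a lower bound for
  each pair, and having a least element. Each holds of a family of sets if and
  only if it holds of its upward closure. As $P_x$ is definable from $x$, the
  condition $\At B\in\K_0$ is expressed by a first-order sentence $\theta$. Let
  $T_\K$ consist of the axioms of atomic BAMs, $\theta$, and the sentences
  $\phi^\sharp$ for $\phi\in T$.
\end{proof}

\section{Proof of the main lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:main}
  Let $h\colon A\to B$ be a homomorphism of BAMs, where $B$ is atomic and
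  $\kappa$-saturated for some infinite $\kappa>|A|$. Then
  \[
    f\colon\At B\to\Uf A,\qquad f(x)=\{a\in A\mid x\le h(a)\},
  \]
  is a bounded morphism. Its image contains every ultrafilter $u$ such that
  $h(a)\ne0$ for all $a\in u$.
\end{lemma}

Saturation is used twice, once to produce a point and once to produce a
neighborhood.

\begin{proof}
  Each $f(x)$ is an ultrafilter because $x$ is an atom. For $b\in B$ and
  $u\in\Uf A$ we claim that
  \begin{equation}\label{eq:point}
    \text{if $b\wedge h(a)\ne0$ for all $a\in u$, then $u\in f(\hat b)$.}
  \end{equation}
  Indeed, the set $\{\atom(y),\ y\le b\}\cup\{y\le h(a)\mid a\in u\}$ is
  finitely satisfiable, as $u$ is closed under finite meets and $B$ is atomic.
  A realization $y$ has $u\subseteq f(y)$, and so $u=f(y)$. The case $b=1$
  of~\eqref{eq:point} is the assertion about the image.

  \smallskip\noindent\emph{The ``forth'' condition.}
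  Let $f^{-1}(U)\in N(x)$, and choose $b$ with $x\le\Box b$ and
  $f(\hat b)\subseteq U$. We show that the filter
  $\Phi=\{a\in A\mid b\le h(a)\}$ witnesses $U\in N^\sigma(f(x))$. If
  $a\in\Phi$, then $x\le\Box b\le\Box h(a)=h(\Box a)$, so $\Box a\in f(x)$. If
  $u\in[\Phi]$, then every $a\in u$ has $\neg a\notin\Phi$, that is,
  $b\wedge h(a)\ne0$; so $u\in f(\hat b)\subseteq U$ by~\eqref{eq:point}.

  \smallskip\noindent\emph{The ``back'' condition.}
  Let $\Phi$ witness $U\in N^\sigma(f(x))$, so that $x\le\Box h(a)$ for all
  $a\in\Phi$. Consider the following set of formulas in the variable $z$:
  \[
    \{x\le\Box z\}\cup\{z\le h(a)\mid a\in\Phi\}.
  \]
  A finite part of it that mentions $a_1,\dots,a_n$ is satisfied by
  $h(a_1\wedge\dots\wedge a_n)$. Hence some $b\in B$ realizes the whole set.
  Then $x\le\Box b$ and $f(\hat b)\subseteq[\Phi]\subseteq U$, so
  $f^{-1}(U)\in N(x)$.
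\end{proof}

We note in passing that this already gives the main lemma of~\cite{Y}.

\begin{corollary}[{\cite[Lemma~4.4]{Y}}]\label{cor:ue}
  If $F\in\K_0$, then $\ue F$ is a bounded morphic image of some $G\in\K_0$
  with $G\equiv F$.
\end{corollary}

\begin{proof}
  Let $B$ be a $\kappa$-saturated elementary extension of $F^+$, where
  $\kappa>|F^+|$ is infinite. Then $G=\At B$ lies in $\K_F$ by
  Proposition~\ref{prop:transfer}. Apply Lemma~\ref{lem:main} to the inclusion
  $F^+\to B$.
\end{proof}

\begin{lemma}\label{lem:structure}
  Let $\K$ be CPL-elementary relative to $\K_0$, and let $A$ be a nontrivial
  member of the variety generated by $\K^+$. Then $\Uf A$ is isomorphic to a
  generated subframe of a bounded morphic image of a disjoint union of members
  of $\K$.
\end{lemma}

\begin{proof}
  By Birkhoff's theorem, $A$ is a homomorphic image of a subalgebra $C$ of a
  product $\prod_iF_i^+$ with all $F_i\in\K$. Fix $u\in\Uf C$. Introduce a
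  constant $\underline c$ for each $c\in C$, and add to $T_\K$ the equations
  saying that $c\mapsto\underline c$ is a homomorphism, together with the
  sentences $\underline c\ne0$ for $c\in u$. This theory is finitely
  satisfiable: the meet of finitely many members of $u$ is nonzero at some
  coordinate $i$, and we may interpret the constants in $F_i^+$ by the $i$th
  projection.

  The theory therefore has a $\kappa$-saturated model $B_u$, where
  $\kappa>|C|$ is infinite. We have $\At B_u\in\K$ by
  Proposition~\ref{prop:transfer}, and Lemma~\ref{lem:main} gives a bounded
  morphism $f_u\colon\At B_u\to\Uf C$ with $u$ in its image. Together the maps
  $f_u$ form a bounded morphism from $\bigsqcup_u\At B_u$ onto $\Uf C$.
  Proposition~\ref{prop:duality}(iii) completes the proof.
\end{proof}

\section{Applications of the main lemmas}\label{sec:applications}

\subsection{The Goldblatt-Thomason Theorem}

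\begin{theorem}[{\cite[Theorem~5.1]{Y}}]\label{thm:gt}
  Suppose that $\K$ is closed under CPL-elementary equivalence relative to a
  class $\K_0$ in Table~\ref{tab:classes}. Then the following are equivalent.
  \begin{enumerate}[(i)]
  \item $\K$ is modally definable.
  \item $\K$ reflects ultrafilter extensions and is closed under disjoint
    unions, bounded morphic images, and generated subframes.
  \end{enumerate}
\end{theorem}

\begin{proof}
  That (i) implies (ii) is the content of the first two parts of
  Proposition~\ref{prop:duality}.

  Assume (ii). The empty class is defined by $\bot$, so let $\K$ be nonempty.
  Let $\Delta$ be the set of modal formulas valid throughout $\K$. For each
  formula outside $\Delta$ choose a member of $\K$ that refutes it, and let
  $E\in\K$ be the disjoint union of the chosen frames. Then $E$ validates
  exactly $\Delta$. If a frame $F$ validates $\Delta$, then $F^+$ lies in the
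  variety generated by $E^+$, and hence in that generated by $\K_E^+$. Since
  $\K_E\subseteq\K$, Lemma~\ref{lem:structure} for $\K_E$ and the three closure
  properties give $\ue F\in\K$. By reflection, $F\in\K$. So $\Delta$
  defines~$\K$.
\end{proof}

\begin{remark}
  Reflection is applied only to $F$, in the last step. If it is assumed only
  for frames in $\K_0$, the same proof shows that $\K$ consists of the members
  of $\K_0$ that validate $\Delta$. For augmented filter frames this is the
  substantial direction of the theorem of~\cite{GT} on Kripke frames.
\end{remark}

\subsection{Fine's Canonicity Theorem}

\begin{theorem}[{\cite[Theorem~5.4]{Y}}]\label{thm:fine}
  If $\K$ is CPL-elementary relative to a class in Table~\ref{tab:classes},
  then the variety $\mathcal V$ generated by $\K^+$ is closed under canonical
  extensions.
\end{theorem}

\begin{proof}
  Let $A\in\mathcal V$, which we may take to be nontrivial. By
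  Lemma~\ref{lem:structure}, $\Uf A$ arises, up to isomorphism, from members of
  $\K$ by the three constructions in Proposition~\ref{prop:duality}(i). Hence
  $A^\sigma=(\Uf A)^+\in\mathcal V$.
\end{proof}

\section{Open questions}\label{sec:questions}

The proof above answers two of the questions in~\cite[\S~6]{Y}: whether the
results follow from~\cite{GHV}, and whether they hold for a language more
expressive than CPL.

\begin{remark}\label{rem:ghv}
  For atomic $B$, the map $b\mapsto\hat b$ exhibits $\power(\At B)$ as the
  MacNeille completion of $B$. By~\eqref{eq:at}, the operation of $(\At B)^+$
  is $U\mapsto\bigcup\{\widehat{\Box b}\mid\hat b\subseteq U\}$, which is the
  lower extension of $\Box$. So if $B$ is a sufficiently saturated elementary
  extension of $F^+$, the theorem of~\cite{GHV} provides an embedding
  $(F^+)^\sigma\to(\At B)^+$ that preserves all joins and meets. Such an
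  embedding is the inverse image map of a surjective bounded morphism
  $\At B\to\ue F$. Together with Proposition~\ref{prop:transfer}, this yields
  Corollary~\ref{cor:ue}, on which the theorems of~\cite{Y} rest.
\end{remark}

\begin{remark}
  The language enters our argument only through
  Proposition~\ref{prop:transfer}. Following Flum and Ziegler~\cite{FZ}, let
  $L$ have point variables, set variables, the atomic formulas $x=y$ and
  $x\in X$, the connectives $\neg$ and $\wedge$, point quantifiers, and the
  quantifier $(\exists X\in N(x))\,\phi$. The last is permitted when every free
  occurrence of $X$ in $\phi$ is under an odd number of negations, so that
  $\phi$ stays true when $X$ shrinks. Put
  \[
    (x\in X)^\sharp=(x\le X),\qquad
    \bigl((\exists X\in N(x))\,\phi\bigr)^\sharp
      =\exists X\,(x\le\Box X\wedge\phi^\sharp).
  \]
  Then~\eqref{eq:translation} still holds, where a free set variable with value
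  $b$ on the right has value $\hat b$ on the left. In the new inductive step,
  \eqref{eq:at} lets us shrink a witness $U\in N(x)$ to some $\hat b$ with
  $x\le\Box b$. Thus Theorems~\ref{thm:gt} and~\ref{thm:fine} hold with $L$ in
  place of CPL.

  The language $L$ expresses $x\mop_y\phi$ as
  $(\exists X\in N(x))\,\forall y\,(y\in X\to\phi)$. It also defines the class
  of quasi-filter frames, by
  \[
    \forall x\,(\forall X\in N(x))(\forall Y\in N(x))(\exists Z\in N(x))\,
    \forall y\,(y\in Z\to y\in X\wedge y\in Y).
  \]
  CPL cannot do so. On an infinite set, take the frame in which the
  neighborhoods of each point are the cofinite sets, and the frame in which
  they are the infinite sets. Only the first is a quasi-filter frame. Every
  permutation is an automorphism of both, so each set definable with parameters
  is finite or cofinite. The two neighborhood functions agree on such sets, and
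  by induction the frames satisfy the same CPL-formulas. So $L$ is strictly
  more expressive than CPL.
\end{remark}

We have not addressed the other questions of~\cite{Y}, namely to characterize
the classes $\K_0$ for which the two theorems hold and to treat other kinds of
coalgebras. For the latter one would need a replacement for the atom frame,
whose definition depends on monotonicity.

\begin{thebibliography}{99}

\bibitem{BS}
S.~Burris and H.~P. Sankappanavar,
\emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem{CGS}
B.~ten Cate, D.~Gabelaia, and D.~Sustretov,
Modal languages for topology: expressivity and definability,
\emph{Annals of Pure and Applied Logic} 159 (2009), 146--170.

\bibitem{Chang}
C.~C. Chang, Modal model theory,
in \emph{Cambridge Summer School in Mathematical Logic},
Lecture Notes in Mathematics 337, Springer, 1973, 599--617.

\bibitem{CK}
C.~C. Chang and H.~J. Keisler,
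\emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{Fine}
K.~Fine, Some connections between elementary and modal logic,
in \emph{Proceedings of the Third Scandinavian Logic Symposium},
North-Holland, 1975, 15--31.

\bibitem{FZ}
J.~Flum and M.~Ziegler, \emph{Topological Model Theory},
Lecture Notes in Mathematics 769, Springer, 1980.

\bibitem{GH}
M.~Gehrke and J.~Harding, Bounded lattice expansions,
\emph{Journal of Algebra} 238 (2001), 345--371.

\bibitem{GHV}
M.~Gehrke, J.~Harding, and Y.~Venema,
MacNeille completions and canonical extensions,
\emph{Transactions of the American Mathematical Society} 358 (2006), 573--590.

\bibitem{G95}
R.~Goldblatt, Elementary generation and canonicity for varieties of Boolean
algebras with operators, \emph{Algebra Universalis} 34 (1995), 551--607.

\bibitem{G16}
R.~Goldblatt, Fine's theorem on first-order complete modal logics,
arXiv:1604.02196, 2016.

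\bibitem{G18}
R.~Goldblatt, Canonical extensions and ultraproducts of polarities,
arXiv:1709.09798, 2017.

\bibitem{GT}
R.~Goldblatt and S.~K. Thomason,
Axiomatic classes in propositional modal logic,
in \emph{Algebra and Logic}, Lecture Notes in Mathematics 450,
Springer, 1975, 163--173.

\bibitem{Hansen}
H.~H. Hansen, \emph{Monotonic Modal Logics}, Master's thesis,
ILLC report PP-2003-24, University of Amsterdam, 2003.

\bibitem{LPSS}
T.~Litak, D.~Pattinson, K.~Sano, and L.~Schr\"oder,
Model theory and proof theory of coalgebraic predicate logic,
arXiv:1701.03773, 2017.

\bibitem{Y}
K.~Yamamoto,
Correspondence, canonicity, and model theory for monotonic modal logics,
arXiv:1904.12997, 2019.

\end{thebibliography}

\end{document}
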